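\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\WKL}{\mathsf{WKL}_0}
\newcommand{\WWKL}{\mathsf{WWKL}_0}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\Ps}{\mathsf{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\uhr}{\upharpoonright}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\Age}{Age}

\title[Extracting randomness with Ramsey's theorem]
{Extracting randomness with Ramsey's theorem is as hard as the halting problem}
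\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu proved that Ramsey's theorem for pairs does not yield a 1-random set, and Kjos-Hanssen and Liu proved that every 1-random set has an infinite subset from which no 1-random set can be computed.

We determine exactly which Ramsey-like statements yield randomness. Such a statement says that every finite coloring of $n$-element sets avoiding one list of patterns has an infinite set avoiding another. We show that a Ramsey-like statement implies $\WWKL$, or $\WKL$, only if it implies $\ACA$. All the others hold in a single $\omega$-model with no set of positive effective Hausdorff dimension. For finite lists, it is decidable which alternative occurs. In particular, the thin set theorem $\RT^n_{<\infty,\ell}$ implies $\WWKL$ exactly when $\ell$ is below the Catalan number $C_{n-1}$.

We also show that a Kurtz random coloring of $n$-element sets has, in each color, an infinite homogeneous set that computes no set of positive effective Hausdorff dimension.
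\end{abstract}

\maketitle

\section{Introduction}

The strength of an existence theorem can be measured by what its solutions are obliged to compute. Three tasks serve as standard yardsticks. In decreasing order of difficulty, they are to compute the halting problem $\emptyset'$, to compute a path through every infinite computable binary tree, and to compute a Martin-L\"of random (1-random) set. In reverse mathematics they become the systems $\ACA$, $\WKL$ and $\WWKL$ over the base theory $\RCA$ \cite{simpson}. Almost every oracle performs the third task. One might therefore expect many combinatorial theorems to accomplish it while falling short of the first.

Experience with Ramsey theory points the other way. Ramsey's theorem for triples codes the halting problem \cite{jockusch}, and Ramsey's theorem for pairs does not \cite{seetapun}. Whether the latter implies $\WKL$ stayed open for many years, until Liu showed that it implies neither $\WKL$ \cite{liu2012} nor $\WWKL$ \cite{liu2015}. Write $\RT^n_{<\infty,\ell}$ for the statement that every finite coloring of $[\omega]^n$ takes at most $\ell$ values on some infinite set. Patey \cite{pateythesis} extended Liu's result to the free set theorem, and to $\RT^n_{<\infty,\ell}$ for $\ell$ sufficiently large in terms of $n$. Kjos-Hanssen and Liu \cite{khl} proved that every 1-random set has an infinite subset computing no set of positive effective Hausdorff dimension, and Monin and Patey \cite{mp} showed that Kurtz randomness is enough for this. Two wider problems are raised in the introduction of \cite{khl}. One is to understand under which combinatorial conditions randomness can be extracted. The other is to construct weak solutions of random instances.

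For the halting problem the picture is complete. Building on Wang \cite{wang}, Cholak and Patey \cite{cp} showed that computable instances of $\RT^n_{<\infty,\ell}$ can code $\emptyset'$ exactly when $\ell<C_{n-1}$, where $C_0,C_1,C_2,C_3,\ldots=1,1,2,5,\ldots$ are the Catalan numbers. Patey \cite{patey} then introduced the general class of Ramsey-like statements and determined which of them admit cone avoidance. This left open whether some Ramsey-like statement that is weaker than $\ACA$ implies $\WKL$, or at least $\WWKL$.

In this paper we show that none does. So the conclusion of Liu's theorem holds for every Ramsey-like statement for which the conclusion of Seetapun's theorem holds. We also extend the theorem of Kjos-Hanssen and Liu to random instances of Ramsey's theorem in every exponent.

The proof uses Liu's tree forcing and his notion of dispersedness \cite{liu2015}, inside a zigzag induction on the exponent of the kind devised by Wang \cite{wang}. The shapes defined below are a version of the largeness patterns of \cite{cp}, written as binary trees in the manner of the stepping-up lemma \cite{ehr}. The idea of classifying statements through a canonical theorem comes from \cite{patey}. The main new step is Theorem \ref{main}(II). Cone avoidance arguments freely pick a coloring from a $\Pi^0_1$ class and compute with it. We cannot do that, since the coloring may compute a 1-random set. We show that a whole $\Pi^0_1$ class can be handled with no more colors than a single computable coloring needs, and without computing any of its members.

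We now give the definitions and state the results.

\begin{definition}[after Patey \cite{patey}]
Fix $n,k\geq 1$. A \emph{pattern} is a map $\pi:[\{0,\ldots,r-1\}]^n\to k$ with $r\geq n$. A coloring $f:[\omega]^n\to k$ \emph{realizes} $\pi$ on $H$ if some increasing map from $\{0,\ldots,r-1\}$ into $H$ carries $\pi$ to $f$. For sets of patterns $\mathcal A$ and $\mathcal B$, the \emph{Ramsey-like statement} $\RT^n_k(\mathcal A,\mathcal B)$ says: if $f$ realizes no member of $\mathcal A$ on $\omega$, then there is an infinite $H$ on which $f$ realizes no member of $\mathcal B$. We call $f$ an \emph{instance} and $H$ a \emph{solution}. The statement is \emph{finitely presented} if $\mathcal A$ and $\mathcal B$ are finite.
\end{definition}

Finitely presented examples include Ramsey's theorem, the restriction of $\RT^n_{<\infty,\ell}$ to $k$ colors, the Erd\H{o}s--Moser theorem, and the chain--antichain and ascending--descending sequence principles.

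\begin{definition}[{see \cite{beigel,khl}}]
A \emph{$b$-enumeration} of $S\subseteq 2^{<\omega}$ assigns to each $m$ a set of at most $b$ strings of length $m$, given by its canonical index, which meets $S$. A \emph{bounded enumeration} is a $b$-enumeration for some $b$. Given co-c.e.\ sets $S^u\subseteq 2^{<\omega}$, $u\in\omega$, we call $Z$ \emph{weak} if no $S^u$ has a $Z$-computable bounded enumeration.
\end{definition}

The example to keep in mind is the following. A set $A$ is \emph{complex} \cite{kms} if, for some computable nondecreasing unbounded $p$, it is a path through the co-c.e.\ tree
\[
S_p=\{\sigma:(\forall j\leq|\sigma|)\ K(\sigma\uhr j)\geq p(j)\}.
\]
Here $K$ is prefix-free complexity. Every set of positive effective Hausdorff dimension is complex, and so is every 1-random set. No $S_p$ has a computable bounded enumeration, because the strings listed at the least $m$ with $p(m)\geq r$ would have complexity $O(\log r)$. So for the family of all $S_p$, the computable sets are weak and no weak set computes a complex set. The corollaries below use this family.

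\begin{definition}
A \emph{shape} is either a leaf $\bullet$ or an ordered pair $(T_1,T_2)$ of shapes. Let $\T_n$ be the set of shapes with $n$ leaves, so that $|\T_n|=C_{n-1}$.

Fix a computable injection $e$ with range $\emptyset'$. For $x<y\leq\infty$ put
\[
\delta(x,y)=\min\{e(s):x\leq s<y\}.
\]
Define the shape $\sh(D)\in\T_n$ of $D=\{x_1<\cdots<x_n\}\subseteq\omega\cup\{\infty\}$ as follows. If $n=1$ it is $\bullet$. Otherwise take the unique $i$ for which $\delta(x_i,x_{i+1})$ is least, and let
\[
\sh(D)=\big(\sh\{x_1,\ldots,x_i\},\ \sh\{x_{i+1},\ldots,x_n\}\big).
\]
For finite $D\subseteq\omega$, possibly empty, let $\sh^\infty(D)=\sh(D\cup\{\infty\})$.
\end{definition}

On finite subsets of $\omega$, the map $\sh$ is computable and $\sh^\infty$ is $\emptyset'$-computable.

\begin{theorem}\label{main}
Let $S^u$, $u\in\omega$, be co-c.e. Let $Z$ be weak, let $X\leq_T Z$ be infinite, and let $n,k\geq1$.
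\begin{enumerate}
\item[(I)] For every $f:[\omega]^n\to k$, of any complexity, there is an infinite $G\subseteq X$ such that $Z\oplus G$ is weak and $f(D)$ depends only on $\sh^\infty(D)$ for $D\in[G]^n$.
\item[(II)] For every nonempty $\Pi^0_1(Z)$ class $\Q$ of colorings $[\omega]^n\to k$, there are $h\in\Q$ and an infinite $G\subseteq X$ such that $Z\oplus G$ is weak and $h(D)$ depends only on $\sh(D)$ for $D\in[G]^n$.
\end{enumerate}
\end{theorem}

A nonempty set of leaves of a shape \emph{spans} a shape, obtained by deleting the other leaves and suppressing the nodes that no longer branch. So a map $\chi:\T_n\to k$ induces a pattern on the leaves of each shape with at least $n$ leaves. Let $\Age(\chi)$ be the set of these patterns. Call $\RT^n_k(\mathcal A,\mathcal B)$ \emph{mild} if, for every $\chi:\T_n\to k$,
\[
\Age(\chi)\cap\mathcal A=\emptyset\quad\Longrightarrow\quad\Age(\chi)\cap\mathcal B=\emptyset.
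\]
For a finitely presented statement this is a finite check.

\begin{corollary}[Dichotomy]\label{dichotomy}
\leavevmode
\begin{enumerate}
\item There is an $\omega$-model of $\RCA$ that satisfies all mild Ramsey-like statements and contains no complex set.
\item A Ramsey-like statement that is not mild implies $\ACA$ in every $\omega$-model of $\RCA$. If it is finitely presented, the implication is provable in $\RCA$.
\end{enumerate}
Hence, for finitely presented $\Ps$,
\[
\RCA+\Ps\vdash\WWKL\iff\RCA+\Ps\vdash\WKL\iff\RCA+\Ps\vdash\ACA,
\]
and it is decidable from the presentation whether these hold.
\end{corollary}

\begin{proof}
By Lemmas \ref{basic}(1) and \ref{allshapes} below, if $H$ is infinite and $H\not\geq_T\emptyset'$, then the patterns realized by $\chi\circ\sh$ on $H$ are exactly those in $\Age(\chi)$. This applies in particular to $H=\omega$.

(1) Apply Theorem \ref{main}(II) repeatedly to singleton classes. This gives weak sets $Z_0\leq_T Z_1\leq_T\cdots$ generating a Turing ideal in which every finite coloring $f$ agrees with some $\chi\circ\sh$ on an infinite set $G$. The ideal contains no complex set, so $G\not\geq_T\emptyset'$. If $f$ is an instance of a mild $\RT^n_k(\mathcal A,\mathcal B)$, then $\Age(\chi)$ misses $\mathcal A$. It therefore misses $\mathcal B$, and $G$ is a solution.

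(2) Let $\Age(\chi)$ miss $\mathcal A$, and let $T$ be a shape on which $\chi$ induces a member of $\mathcal B$. Then $\chi\circ\sh$ is a computable instance, and no solution has a subset of shape $T$. So every solution computes the range of $e$. Section \ref{secshapes} relativizes to an arbitrary injection $e$, and the existence of the ranges of all injections is equivalent to $\ACA$ \cite[Lemma III.1.3]{simpson}.

For a finitely presented statement only finitely many shapes are involved, so the inductions on shapes in Section \ref{secshapes} can be carried out externally. The remaining steps use $\Delta^0_1$ comprehension, the existence of $\delta(x,\infty)$, and the fact that an injection tends to infinity. All of these are available in $\RCA$.
\end{proof}

\begin{corollary}
Let $n,\ell\geq1$. Over $\RCA$, the statement $\RT^n_{<\infty,\ell}$ implies $\WWKL$ if and only if it implies $\WKL$, if and only if $\ell<C_{n-1}$.
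\end{corollary}

\begin{proof}
If $\ell\geq|\T_n|$, its restriction to $k$ colors is mild for every $k$. Otherwise an injective $\chi$ shows that its restriction to $|\T_n|$ colors is not mild.
\end{proof}

There is a second dichotomy for instances of unrestricted complexity.

\begin{corollary}
For each Ramsey-like statement, either every instance has a solution that computes no complex set, or there is a $\Delta^0_2$ instance all of whose solutions compute $\emptyset'$.
\end{corollary}

\begin{proof}
Suppose the instance $f$ has no weak solution. By Theorem \ref{main}(I), $f$ agrees with some $g=\chi\circ\sh^\infty$ on an infinite weak set $G$. By Lemmas \ref{basic}(1) and \ref{allshapes}, $g$ realizes the same patterns on all infinite sets that do not compute $\emptyset'$, among them $G$ and $\omega$. Hence $g$ is an instance. Since $G$ is not a solution, none of these sets is.
\end{proof}

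For random colorings the shapes are not needed. Recall that a point is \emph{Kurtz random} if it lies in no null $\Pi^0_1$ class. Every 1-random point is Kurtz random.

\begin{theorem}\label{random}
Let $S^u$, $u\in\omega$, be co-c.e.\ sets without computable bounded enumerations. Let $f:[\omega]^n\to k$ be Kurtz random for the uniform measure. Then $f$ has an infinite weak homogeneous set in each color.
\end{theorem}

For $n=1$ this gives the results of \cite{khl,mp} on effective dimension quoted above.

Section \ref{secshapes} collects the facts about shapes. The forcing conditions are defined in Section \ref{secconditions}. Section \ref{secframe} reduces Theorem \ref{main} to three lemmas, which are proved in Sections \ref{secacceptable}--\ref{secarbitrary}. Theorem \ref{random} is proved in Section \ref{secrandom}.

\subsection{Notation}
We write $D<E$ if every element of $D$ is below every element of $E$. A \emph{tail} of $X$ is a set $X\setminus[0,t]$. A property holds for all \emph{far enough} $E$ if it holds whenever $\min E$ exceeds a bound that depends on the objects already fixed. The letters $\sigma,\rho,\tau$ denote finite subsets of $\omega$ from now on. For shapes $T$ and $T'$, the shape $T*T'$ results from $T$ by replacing its rightmost leaf with $T'$.

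Colorings may take values in any finite set. By effective compactness, emptiness of a $\Pi^0_1(Z)$ class of such colorings is uniformly $Z$-c.e., and the image of the class under a total computable map is $\Pi^0_1(Z)$.

In proving Theorem \ref{main} we may assume that some $S^u$ has a string of every length. Otherwise all sets are weak and Ramsey's theorem suffices. Under this assumption, \emph{no weak set computes $\emptyset'$}.

\section{Shapes}\label{secshapes}

Call $\rho$ \emph{sealed} if $|\rho|\leq1$ or $\delta(\max\rho,\infty)<\delta(\min\rho,\max\rho)$. This is a c.e.\ property.

\begin{lemma}\label{basic}
\leavevmode
\begin{enumerate}
\item If $\emptyset\neq D'\subseteq D$, then $\sh(D')$ is the shape spanned in $\sh(D)$ by the leaves corresponding to $D'$.
\item Let $D\subseteq\omega$ be finite. For all far enough nonempty finite $E\subseteq\omega\cup\{\infty\}$,
\[
\sh(D\cup E)=\sh^\infty(D)*\sh(E).
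\]
\item If $\rho$ is sealed and $\emptyset\neq D\subseteq\rho$, then $\sh^\infty(D)=(\sh(D),\bullet)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Use induction on $|D|$. Let $D_1<D_2$ be the two pieces in the definition of $\sh(D)$. If $D'$ lies in one of them, the induction hypothesis applies. Otherwise note that $\delta(x,z)=\min(\delta(x,y),\delta(y,z))$ for $x<y<z$. So the two pieces of $D'$ are $D'\cap D_1$ and $D'\cap D_2$, and we apply the induction hypothesis to each.

(2) We may assume $D\neq\emptyset$. When $\min E$ is large, $\delta(\max D,\min E)=\delta(\max D,\infty)$, and all values of $\delta$ on $E$ exceed all its values on $D\cup\{\infty\}$. The recursion then splits $D\cup E$ just as it splits $D\cup\{\infty\}$, until $E$ is isolated.

(3) This holds for $D=\rho$ by definition, and passes to subsets by (1).
\end{proof}

\begin{lemma}\label{sealing}
Let $Z\not\geq_T\emptyset'$, and let $\mathcal F$ be a $Z$-c.e.\ family of nonempty finite sets with unbounded minima. Then the sealed members of $\mathcal F$ have unbounded minima.
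\end{lemma}

\begin{proof}
Suppose that no $\rho\in\mathcal F$ with $\min\rho>t$ is sealed. Given $j$, search for such a $\rho$ with $\delta(\min\rho,\max\rho)>j$. One exists because $e$ tends to infinity. Then $\delta(\max\rho,\infty)>j$, so $j\in\emptyset'$ if and only if $j=e(s)$ for some $s<\max\rho$. Thus $Z\geq_T\emptyset'$.
\end{proof}

The next lemma is the lower bound of Cholak and Patey \cite{cp} in the present notation.

\begin{lemma}\label{allshapes}
Let $H$ be infinite with $H\not\geq_T\emptyset'$, and let $T$ be a shape. Every tail of $H$ has finite subsets $D$ and $D'$ with $\sh(D)=T$ and $\sh^\infty(D')=T$.
\end{lemma}

\begin{proof}
For $T=\bullet$ take a singleton and the empty set. Let $T=(T_1,T_2)$. By induction and Lemma \ref{sealing}, the tail has a sealed subset $D_1$ of shape $T_1$. Then $\sh^\infty(D_1)=(T_1,\bullet)$. By induction there are $D_2,D_2'\subseteq H$, as far out as we like, with $\sh(D_2)=\sh^\infty(D_2')=T_2$. By Lemma \ref{basic}(2), the sets $D_1\cup D_2$ and $D_1\cup D_2'$ are as required.
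\end{proof}

\section{Forcing conditions}\label{secconditions}

Fix $n\geq1$. To make $Z\oplus G$ weak we must meet, for each Turing functional $\Psi$ and all $b,u$, the \emph{requirement over $Z$}
\[
\tag{$\R$}\Psi^{Z\oplus G}\text{ is not a $b$-enumeration of }S^u.
\]
We regard $\Psi$ as divergent at $m$ unless its output is a set of at most $b$ strings of length $m$. When $Z$ is understood we write $\Psi^\tau$ for $\Psi^{Z\oplus\tau}$.

A finite set $\tau$ is \emph{wrong} for $\R$ if, for some $m$, $\Psi^\tau(m)$ converges to a set disjoint from $S^u$. This property is $Z$-c.e., because $S^u$ is co-c.e. If $\tau$ is wrong, then every $G$ that agrees with $\tau$ on the use of the computation meets $\R$.

\begin{definition}[Reservoir]
A \emph{reservoir} is a triple $(Z,X,\Q)$ in which $Z$ is weak, $X\leq_T Z$ is infinite, and $\Q$ is a nonempty $\Pi^0_1(Z)$ class of colorings of $[\omega]^n$ with a fixed finite set of colors. The reservoir $(Z',X',\Q')$ \emph{refines} it if $Z'\geq_T Z$, $X'\subseteq X$ and $\Q'\subseteq\Q$. We omit $\Q$ when it plays no role.
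\end{definition}

\begin{lemma}\label{diagonal}
Let $\mathcal D_0,\mathcal D_1,\ldots$ be sets of reservoirs, each dense below $(Z,X,\Q)$. There are successive refinements $(Z_i,X_i,\Q_i)\in\mathcal D_i$ of $(Z,X,\Q)$ and an infinite $Y\subseteq X$ such that $Z\oplus Y$ is weak and each $X_i$ contains a tail of $Y$.
\end{lemma}

\begin{proof}
We keep a finite set $\sigma$ and a reservoir $(Z',X',\Q')$ with $\sigma<X'$. At step $i$ we refine the reservoir into $\mathcal D_i$, move $\min X'$ into $\sigma$, and consider the $i$th requirement over $Z$.

If $\sigma\cup\rho$ is wrong for some $\rho\subseteq X'$, we add $\rho$ to $\sigma$ and replace $X'$ by a tail beyond $\rho$ and the use. Otherwise there is an $m$ such that $\Psi^{\sigma\cup\rho}(m)$ diverges for all $\rho\subseteq X'$. Indeed, if there were none, searching for convergent computations would give a $Z'$-computable $b$-enumeration of $S^u$. In both cases the union $Y$ of the sets $\sigma$ meets the requirement.
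\end{proof}

Let $h$ be a coloring of $[\omega]^n$, and let $\chi$ map $\T_n$ to its set of colors. A finite or infinite set $F$ is \emph{$(h,\chi)$-canonical} if $h=\chi\circ\sh$ on $[F]^n$.

\begin{definition}[Acceptable part]\label{acceptable}
The map $\chi$ is an \emph{acceptable part} of the reservoir $(Z,X,\Q)$ if there are $h\in\Q$ and an infinite $Y\subseteq X$, with $Z\oplus Y$ weak, such that:
\begin{enumerate}
\item for each $D\subseteq Y$ with $0<|D|<n$ and all far enough $E\in[Y]^{n-|D|}$,
\[
h(D\cup E)=\chi(\sh(D\cup E));
\]
\item infinitely many singletons in $Y$ are $(h,\chi)$-canonical.
\end{enumerate}
We call $(h,Y)$ a \emph{witness}.
\end{definition}

Clause (1) is vacuous for $n=1$, and clause (2) is automatic for $n>1$. A reservoir has finitely many acceptable parts. A witness for a refinement is also a witness for the original reservoir. So a part that has ceased to be acceptable never becomes acceptable again under refinement.

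\begin{definition}[Tree forcing conditions]
A \emph{condition over $Z$}, denoted $d$, consists of a reservoir $(Z',X',\Q')$ with $Z'\geq_T Z$, together with a finite \emph{stem} $\sigma_\chi<X'$ for each acceptable part $\chi$. Put
\[
[d,\chi]=\{\sigma_\chi\cup F: F\subseteq X'\text{ is $(h,\chi)$-canonical for some }h\in\Q'\}.
\]
The part $\chi$ \emph{forces} $\R$ if every member of $[d,\chi]$ meets $\R$. The condition forces $\R$ if all its acceptable parts do.

A condition $d'$ \emph{extends} $d$ if each acceptable part $\chi'$ of $d'$ is assigned an acceptable part $\chi$ of $d$, its \emph{parent}, with $[d',\chi']\subseteq[d,\chi]$. The two conditions may use different sets of colors. The extension is \emph{proper} if each stem of $d'$ has more elements than the stem of its parent.
\end{definition}

The class $[d,\chi]$ contains $\sigma_\chi$. It is closed in $2^\omega$, because $\Q'$ is compact.

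\section{Frame of the proof}\label{secframe}

Write $(\mathrm I_n)$ and $(\mathrm{II}_n)$ for the two parts of Theorem \ref{main} in exponent $n$, for all $Z$, $X$ and $k$. We prove them together by induction. From here through Section \ref{secarbitrary}, assume $(\mathrm I_j)$ and $(\mathrm{II}_j)$ for $1\leq j<n$. For $n=1$ nothing is assumed.

\begin{lemma}\label{lemacceptable}
Every reservoir has an acceptable part.
\end{lemma}

\begin{lemma}\label{lemforce}
For every condition $d$ and requirement $\R$ over $Z$, some proper extension of $d$ forces $\R$.
\end{lemma}

These two lemmas give the first half of the induction step.

\begin{lemma}
$(\mathrm{II}_n)$ holds.
\end{lemma}

\begin{proof}
Let $d_0$ have reservoir $(Z,X,\Q)$ and empty stems. By Lemma \ref{lemforce}, choose a proper extension $d_{s+1}$ of $d_s$ that forces the $s$th requirement. The acceptable parts of the conditions $d_s$ form a forest under the parent relation. Its levels are finite, and they are nonempty by Lemma \ref{lemacceptable}. K\"onig's lemma gives a branch $\chi_0,\chi_1,\ldots$, and compactness gives a set $G\in\bigcap_s[d_s,\chi_s]$.

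The set $G$ contains all the stems along the branch, so it is infinite. It meets all requirements, so $Z\oplus G$ is weak. Since $G\in[d_0,\chi_0]$, it is a subset of $X$ that is $(h,\chi_0)$-canonical for some $h\in\Q$.
\end{proof}

The following lemma completes the induction.

\begin{lemma}\label{lemarbitrary}
$(\mathrm{II}_n)$ implies $(\mathrm I_n)$.
\end{lemma}

\section{Proof of Lemma \ref{lemacceptable}}\label{secacceptable}

Let $(Z,X,\Q)$ be a reservoir. If $n=1$, take any $h\in\Q$, let $Y=X$, and let $\chi(\bullet)$ be a color that $h$ takes infinitely often on $X$.

Suppose $n>1$. For each $D\subseteq\omega$ with $0<|D|<n$, let $\mathcal D_D$ consist of the reservoirs $(Z',X',\Q')$ with $D<X'$ for which some map $\theta_D$ on $\T_{n-|D|}$ satisfies
\begin{equation}\label{section}
h(D\cup E)=\theta_D(\sh(E))
\end{equation}
for all $h\in\Q'$ and $E\in[X']^{n-|D|}$. This set is dense. To see it, send each $h$ in the current class to the coloring $E\mapsto h(D\cup E)$, with a fixed value unless $D<E$. Apply $(\mathrm{II}_{n-|D|})$ to the image class, add the resulting infinite set to the oracle, and keep those $h$ that satisfy \eqref{section} on it.

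Apply Lemma \ref{diagonal}, and choose $h$ in the intersection of the resulting decreasing classes. We obtain maps $\theta_D$ and an infinite $Y\subseteq X$, with $Z\oplus Y$ weak, such that \eqref{section} holds for each $D$ and all far enough $E\in[Y]^{n-|D|}$.

For $0<j<n$, the map $D\mapsto\theta_D$ is a finite coloring of $[\omega]^j$. By $(\mathrm I_j)$ we may shrink $Y$, keeping $Z\oplus Y$ weak, so that $\theta_D$ depends only on $\sh^\infty(D)$ for $D\subseteq Y$. By Lemma \ref{allshapes} we can then define $\chi$ on all of $\T_n$ by
\[
\chi(\sh^\infty(D))=\theta_D(\bullet)\qquad(D\in[Y]^{n-1}).
\]

\begin{claim}
If $D\subseteq Y$, $0<|D|<n$ and $T\in\T_{n-|D|}$, then $\theta_D(T)=\chi(\sh^\infty(D)*T)$.
\end{claim}

\begin{proof}
By Lemma \ref{allshapes}, choose $E\subseteq Y$ far enough beyond $D$ with $\sh^\infty(E)=T$. If $T=\bullet$, then $E$ is empty. Now choose $y\in Y$ far enough beyond $D\cup E$. By Lemma \ref{basic}(2), $\sh(E\cup\{y\})=T$ and $\sh^\infty(D\cup E)=\sh^\infty(D)*T$. Using \eqref{section} for $D$ and then for $D\cup E$, we get
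\[
\theta_D(T)=h(D\cup E\cup\{y\})=\theta_{D\cup E}(\bullet)=\chi(\sh^\infty(D)*T).\qedhere
\]
\end{proof}

The claim, together with \eqref{section} and Lemma \ref{basic}(2), gives clause (1) of Definition \ref{acceptable}. So $(h,Y)$ witnesses that $\chi$ is acceptable.

\section{Proof of Lemma \ref{lemforce}}\label{secforce}

We begin with Liu's dispersedness argument \cite{liu2015}, in a form that will also serve in the next two sections.

\begin{definition}[Dispersedness]
A family $\V$ of subsets of $2^m$ is \emph{$b$-dispersed} if no set of at most $b$ strings meets all of its members. Such a family is nonempty.
\end{definition}

\begin{lemma}\label{disperse}
Let $Z$ be weak. Let $W$ be a $Z$-co-c.e.\ set of pairs $(m,V)$ with $V\subseteq2^m$ that contains $(m,S^u\cap2^m)$ for every $m$. Then for each $b$ there is an $m$ such that $\{V:(m,V)\in W\}$ is $b$-dispersed.
\end{lemma}

\begin{proof}
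Suppose not. Given $m$, enumerate the complement of $W$ until some set of at most $b$ strings of length $m$ meets every $V$ for which $(m,V)$ remains, and output that set. This is a $Z$-computable $b$-enumeration of $S^u$.
\end{proof}

\begin{lemma}\label{product}
Let $Z$ be weak, let $I$ be finite and nonempty, and let numbers $b_i,u_i$ be given for $i\in I$. Let $\Q^i_{m,V}$, for $V\subseteq2^m$, be uniformly $\Pi^0_1(Z)$ classes of colorings, increasing in $V$. Suppose that
\[
\bigcap_{i\in I}\bigcap_m\Q^i_{m,\,S^{u_i}\cap2^m}\neq\emptyset.
\]
Then there are numbers $m_i$ and $b_i$-dispersed families $\V_i$ of subsets of $2^{m_i}$ with the following properties, where $\V=\prod_{i\in I}\V_i$.
\begin{enumerate}
\item For each $v\in\V$, the class $\Q_v=\bigcap_{i\in I}\Q^i_{m_i,v(i)}$ is nonempty.
\item For each map $c:\V\to I$ there is an $i$ with $\{v(i):c(v)=i\}=\V_i$.
\end{enumerate}
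\end{lemma}

\begin{proof}
Write $I=\{1,\ldots,s\}$ and $\Q^i=\bigcap_m\Q^i_{m,\,S^{u_i}\cap2^m}$. This class is $\Pi^0_1(Z)$: by monotonicity, we may intersect over all the decreasing approximations to $S^{u_i}$ as well.

Suppose that $m_i$ and $\V_i$ have been chosen for $i<j$, in such a way that
\[
\bigcap_{i<j}\Q^i_{m_i,V_i}\ \cap\ \bigcap_{i\geq j}\Q^i\neq\emptyset
\]
for all choices of $V_i\in\V_i$. For $j=1$ this is the hypothesis. Let $W$ be the set of $(m,V)$ for which these finitely many intersections are all nonempty when $\Q^j$ is replaced by $\Q^j_{m,V}$. Lemma \ref{disperse} applies to $W$ and gives $m_j$ and $\V_j$. After $s$ steps we have (1).

If (2) failed, we could choose for each $i$ a set $v(i)\in\V_i$ that is not the $i$th coordinate of any member of $c^{-1}(i)$. Then $c(v)$ would differ from every $i$.
\end{proof}

Now fix $d$ and $\R=(\Psi,b,u)$. We extend $d$ finitely many times, and write $(Z',X',\Q')$ for the current reservoir.

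\begin{claim}\label{absorb}
Let $\chi$ be acceptable with witness $(h,Y)$, let $\rho\subseteq Y$ be $(h,\chi)$-canonical, and let $t\in\omega$. We can add $\rho$ to $\sigma_\chi$, keep the other stems, and refine the reservoir so that its infinite set lies beyond $t$, obtaining an extension in which each acceptable part is its own parent.
\end{claim}

\begin{proof}
By Definition \ref{acceptable}(1) and the choice of $\rho$, there is a tail $Y'$ of $Y$ beyond $\rho$ and $t$ such that $h=\chi\circ\sh$ on every $n$-element subset of $\rho\cup Y'$ that meets $\rho$. Let $\Q''$ consist of the members of $\Q'$ that satisfy these same equalities. It contains $h$, so $(Z'\oplus Y,Y',\Q'')$ is a reservoir.

If $h'\in\Q''$ and $F\subseteq Y'$ is $(h',\chi)$-canonical, then so is $\rho\cup F$. This gives the required inclusion for the part $\chi$. For the other parts it is immediate.
\end{proof}

Go through the finitely many parts once. Whenever the part at hand is still acceptable, add a singleton to its stem, using Definition \ref{acceptable}(2) and Claim \ref{absorb}. This will make the final extension proper.

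Go through the parts a second time. Whenever $\chi$ is still acceptable, choose a witness $(h,Y)$ and distinguish two cases.
\begin{itemize}
\item[Case 1.] Some $(h,\chi)$-canonical $\rho\subseteq Y$ makes $\sigma_\chi\cup\rho$ wrong. Apply Claim \ref{absorb} with $t$ above the use. From then on, $\chi$ forces $\R$ as long as it is acceptable.
\item[Case 2.] There is no such $\rho$. Pass to the reservoir $(Z'\oplus Y,Y,\Q'')$, where $\Q''$ consists of the $h'\in\Q'$ for which no $(h',\chi)$-canonical $\rho\subseteq Y$ makes $\sigma_\chi\cup\rho$ wrong. This class contains $h$, and it is $\Pi^0_1(Z'\oplus Y)$ because being wrong is $Z$-c.e.
\end{itemize}

Let $d^*$ be the resulting condition, with reservoir $(Z',X',\Q')$, and let $I$ be its set of acceptable parts. This set is nonempty by Lemma \ref{lemacceptable}. Each $\chi\in I$ was acceptable throughout, so it fell under one of the two cases.

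For $\chi$ in Case 1, put $\Q^\chi_{m,V}=\Q'$. For $\chi$ in Case 2, let $\Q^\chi_{m,V}$ consist of the $h\in\Q'$ such that every $(h,\chi)$-canonical $\rho\subseteq X'$ satisfies
\[
\Psi^{\sigma_\chi\cup\rho}(m)\downarrow\quad\Longrightarrow\quad\Psi^{\sigma_\chi\cup\rho}(m)\cap V\neq\emptyset.
\]
For $V=S^u\cap2^m$ all these classes equal $\Q'$. So Lemma \ref{product}, with oracle $Z'$, gives numbers $m_\chi$, $b$-dispersed families $\V_\chi$, and nonempty classes $\Q_v\subseteq\Q'$.

Let $\Q^\times$ be the class of product colorings
\[
D\longmapsto(h_v(D))_{v\in\V},\qquad h_v\in\Q_v.
\]
The desired condition $d'$ has reservoir $(Z',X',\Q^\times)$. Let $\chi^\times=(\chi_v)_{v\in\V}$ be one of its acceptable parts, with witness $((h_v)_v,Y)$. Since $h_v\in\Q'$, the pair $(h_v,Y)$ witnesses that $\chi_v\in I$. Thus the parts discarded earlier cannot return as coordinates of an acceptable part. Applying Lemma \ref{product}(2) to the map $v\mapsto\chi_v$, we find $\chi\in I$ with
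\begin{equation}\label{onto}
\{v(\chi):\chi_v=\chi\}=\V_\chi.
\end{equation}
Give $\chi^\times$ the parent $\chi$ and the stem $\sigma_\chi$.

\begin{claim}
$[d',\chi^\times]\subseteq[d^*,\chi]$, and $\chi^\times$ forces $\R$.
\end{claim}

\begin{proof}
Let $G=\sigma_\chi\cup F$ belong to $[d',\chi^\times]$. For each $v$ with $\chi_v=\chi$, the set $F$ is $(h,\chi)$-canonical for some $h\in\Q_v$. There is at least one such $v$, so $G\in[d^*,\chi]$. If $\chi$ fell under Case 1, we are done.

Suppose that $\chi$ fell under Case 2 and that $\Psi^{Z\oplus G}(m_\chi)$ converges. Its value is $\Psi^{\sigma_\chi\cup\rho}(m_\chi)$ for some finite $\rho\subseteq F$. By \eqref{onto}, this value meets every member of $\V_\chi$. It has at most $b$ elements, which contradicts dispersedness. So $\Psi^{Z\oplus G}$ is partial.
\end{proof}

Hence $d'$ is a proper extension of $d$ that forces $\R$.

\section{Proof of Lemma \ref{lemarbitrary}}\label{secarbitrary}

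Fix a reservoir $(Z,X)$ and an arbitrary $f:[\omega]^n\to k$. Each shape in $\T_{n+1}$ has exactly one of two forms: $(T,\bullet)$, or $T*T'$ with $T,T'\neq\bullet$. We first settle the colors of the shapes of the second form.

\begin{claim}\label{cross}
There are an infinite $Y\subseteq X$, with $Z\oplus Y$ weak, and a map $\theta$ from the shapes of the second form to $k$, such that
\[
f(D\cup E)=\theta(\sh^\infty(D\cup E))
\]
for each $D\subseteq Y$ with $0<|D|<n$ and all far enough $E\in[Y]^{n-|D|}$.
\end{claim}

\begin{proof}
For $n=1$ there is nothing to prove. Otherwise argue as in Section \ref{secacceptable}, applying $(\mathrm I_{n-|D|})$ to the colorings $E\mapsto f(D\cup E)$ and then using Lemma \ref{diagonal}. We obtain $Y$ and maps $\theta_D$ such that $f(D\cup E)=\theta_D(\sh^\infty(E))$ for far enough $E\subseteq Y$. By $(\mathrm I_{|D|})$ we shrink $Y$ so that $\theta_D$ depends only on $\sh^\infty(D)$. So there is a map $\eta$ with
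\[
f(D\cup E)=\eta(\sh^\infty(D),\sh^\infty(E))
\]
for $D\subseteq Y$ and far enough $E\subseteq Y$. By Lemma \ref{basic}(2), it remains to show that $\eta(T,T')$ depends only on $T*T'$.

A representation of a shape as $T*T'$ amounts to a choice of a node on its rightmost branch. Two distinct representations therefore have the forms $T_1*(T_2*T_3)$ and $(T_1*T_2)*T_3$, where no $T_i$ is $\bullet$. By Lemma \ref{allshapes}, choose $D_1<D_2<D_3$ in $Y$ with $\sh^\infty(D_i)=T_i$, each far enough beyond the earlier ones. Then
\[
\eta(T_1,T_2*T_3)=f(D_1\cup D_2\cup D_3)=\eta(T_1*T_2,T_3).\qedhere
\]
\end{proof}

We work below the reservoir $(Z\oplus Y,Y)$. If $n=1$, first pass to a refinement on which $f$ takes as few colors as possible. Discard the other colors, changing $f$ outside the reservoir accordingly. Each remaining color then occurs in every further refinement.

Let $I$ be the set of all maps $\chi$ from $\T_n$ to the colors. For $\chi\in I$ define $\hat\chi$ on $\T_{n+1}$ by $\hat\chi((T,\bullet))=\chi(T)$, and by $\hat\chi=\theta$ on shapes of the second form. We keep a reservoir $(Z',X')$ and, for every $\chi\in I$, a stem $\sigma_\chi<X'$, initially empty, such that
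\begin{equation}\label{invariant}
f(D)=\hat\chi(\sh^\infty(D))\quad\text{for all }D\in[\sigma_\chi\cup X']^n\text{ that meet }\sigma_\chi.
\end{equation}

Any sealed $(f,\chi)$-canonical $\rho\subseteq X'$ may be added to $\sigma_\chi$, provided that $X'$ is replaced by a far enough tail. Indeed, \eqref{invariant} already holds for sets meeting the old stem. It holds for subsets of $\rho$ by Lemma \ref{basic}(3), and for the remaining sets that meet $\rho$ by Claim \ref{cross}. In particular, some singleton can always be added to any given stem.

At each stage we add a singleton to every stem. We then let $\R_\chi=(\Psi_\chi,b_\chi,u_\chi)$ be the first requirement over $Z$ not yet secured for $\chi$, and apply the next claim.

\begin{claim}
We can extend a stem and refine the reservoir, preserving \eqref{invariant}, so that for some $\chi$ every $G$ with $\sigma_\chi\subseteq G\subseteq\sigma_\chi\cup X'$ meets $\R_\chi$.
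\end{claim}

\begin{proof}
Suppose that, for some $\chi$, a sealed $(f,\chi)$-canonical $\rho\subseteq X'$ makes $\sigma_\chi\cup\rho$ wrong for $\R_\chi$. Then we add $\rho$ to $\sigma_\chi$ and cut $X'$ beyond the use.

Suppose not. Let $\Q^\chi_{m,V}$ be the class of all colorings $h$, with the same set of colors as $f$, such that every sealed $(h,\chi)$-canonical $\rho\subseteq X'$ satisfies
\[
\Psi_\chi^{\sigma_\chi\cup\rho}(m)\downarrow\quad\Longrightarrow\quad\Psi_\chi^{\sigma_\chi\cup\rho}(m)\cap V\neq\emptyset.
\]
Being sealed is c.e., so these classes are uniformly $\Pi^0_1(Z')$. The coloring $f$ shows that the hypothesis of Lemma \ref{product} holds. Take $m_\chi$, $\V_\chi$ and $\Q_v$ from that lemma.

Apply $(\mathrm{II}_n)$ to the product of the classes $\Q_v$. We obtain colorings $h_v\in\Q_v$, maps $\chi_v\in I$, and an infinite $X''\subseteq X'$ such that $Z'\oplus X''$ is weak and $X''$ is $(h_v,\chi_v)$-canonical for every $v$. By Lemma \ref{product}(2), choose $\chi$ as in \eqref{onto}.

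Since $\V_\chi$ is $b_\chi$-dispersed, $\Psi_\chi^{\sigma_\chi\cup\rho}(m_\chi)$ diverges for every sealed $\rho\subseteq X''$, including $\rho=\emptyset$. The sets $\rho\subseteq X''$ for which it converges thus form a $(Z'\oplus X'')$-c.e.\ family with no sealed member. By Lemma \ref{sealing}, their minima are bounded. Take $Z'\oplus X''$ together with a tail of $X''$ beyond this bound as the new reservoir. Then $\Psi_\chi^{Z\oplus G}(m_\chi)$ diverges for every $G$ as in the claim.
\end{proof}

Some $\chi$ is served at infinitely many stages. The union $G$ of its stems is an infinite subset of $X$ that meets every requirement over $Z$. By \eqref{invariant}, $f=\hat\chi\circ\sh^\infty$ on $[G]^n$. This proves Lemma \ref{lemarbitrary}, and with it Theorem \ref{main}.

\section{Proof of Theorem \ref{random}}\label{secrandom}

Let $\Omega$ be the space of colorings $[\omega]^n\to k$, and let $\lambda$ denote the uniform measure on each power $\Omega^N$. Fix a color. Call $F$ a \emph{clique} of $\bar h\in\Omega^N$ if every coordinate of $\bar h$ takes only that color on $[F]^n$.

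In this section a condition is a triple $(\sigma,t,\Q)$. Here $\Q$ is a $\Pi^0_1$ subclass of some $\Omega^N$ with $\lambda\Q>0$, and $\sigma\subseteq[0,t)$ is a clique of $f$ and of every member of $\Q$. A set $G$ \emph{satisfies} the condition if $G\cap[0,t)=\sigma$ and $G$ is a clique of some member of $\Q$. The sets satisfying a condition form a closed class containing $\sigma$, and extension means inclusion of these classes.

Given a condition and a c.e.\ family $\mathcal F$ of finite subsets of $[t,\infty)$, let $\mathcal N(\mathcal F)$ consist of the pairs $(\bar h,g)\in\Q\times\Omega$ such that $\sigma$ is a clique of $g$ but no $\sigma\cup\rho$ with $\rho\in\mathcal F$ is a clique of $(\bar h,g)$. This class is $\Pi^0_1$, uniformly in $\mathcal F$.

\begin{claim}\label{fubini}
If $\mathcal N(\mathcal F)$ is null, then for some $\rho\in\mathcal F$ and all large $t'$ there is an extension of the form $(\sigma\cup\rho,t',\Q')$.
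\end{claim}

\begin{proof}
For rational $q>0$, consider the set of $g$ at which the section of $\mathcal N(\mathcal F)$ has measure at least $q$. It is a $\Pi^0_1$ class, and it is null by Fubini's theorem. So it omits $f$, and the section at $f$ is null.

Thus for almost every $\bar h\in\Q$ there is a $\rho\in\mathcal F$ such that $\sigma\cup\rho$ is a clique of $(\bar h,f)$. A single $\rho$ works for a set of $\bar h$ of positive measure. Let $\Q'$ consist of the members of $\Q$ that have $\sigma\cup\rho$ as a clique.
\end{proof}

To lengthen $\sigma$, let $\mathcal F$ consist of the singletons. Given that $\sigma$ is a clique of $(\bar h,g)\in\Omega^{N+1}$, the events that $\sigma\cup\{x\}$ is a clique, for $x\geq t$, are independent and have the same positive probability. So $\mathcal N(\mathcal F)$ is null and Claim \ref{fubini} applies.

To force a requirement $(\Psi,b,u)$ over $\emptyset$, let $\mathcal F$ consist of the $\rho$ that make $\sigma\cup\rho$ wrong. If $\mathcal N(\mathcal F)$ is null, apply Claim \ref{fubini} with $t'$ above the use.

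Otherwise fix a rational $\varepsilon$ with $0<\varepsilon\leq\lambda\mathcal N(\mathcal F)$. Let $\mathcal F_{m,V}$ consist of the $\rho\subseteq[t,\infty)$ for which $\Psi^{\sigma\cup\rho}(m)$ converges to a set disjoint from $V$. The set of $(m,V)$ with $\lambda\mathcal N(\mathcal F_{m,V})\geq\varepsilon$ is co-c.e.\ and contains every $(m,S^u\cap2^m)$. Lemma \ref{disperse} gives an $m$ and a $b$-dispersed family $\V$ of such sets $V$. Then
\[
\Big(\sigma,\ t,\ \prod_{V\in\V}\mathcal N(\mathcal F_{m,V})\Big)
\]
is an extension. If $G$ satisfies it, any value of $\Psi^G(m)$ would meet all members of $\V$. Hence $\Psi^G(m)$ diverges.

Start from $(\emptyset,0,\Omega)$ and alternate these two steps. The union $G$ of the stems is an infinite clique of $f$. By closedness it satisfies every condition in the sequence, so it is weak. This proves Theorem \ref{random}.

\medskip

Our proof of Theorem \ref{main} needs the sets $S^u$ to be co-c.e., as in \cite{khl} and unlike \cite{liu2015}. It also needs a fixed finite exponent, since it proceeds by induction on $n$. We do not know whether the dichotomy follows from closure under subsets alone.

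\begin{question}
Let $\mathcal D$ be a class of infinite sets that is closed under taking infinite subsets. Suppose that whenever $Z\not\geq_T\emptyset'$, every infinite $Z$-computable set has a subset $Y\in\mathcal D$ with $Z\oplus Y\not\geq_T\emptyset'$. Must some member of $\mathcal D$ compute no 1-random set?
\end{question}

\end{document}
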